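# Regression Discontinuity with an Ordinal Running Variable: Identification without Unconfoundedness and Optimal Estimation

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

In many regression discontinuity (RD) designs the running variable is a rating or grade that coarsens an unobserved score. Available methods either attach a numerical scale to the categories or assume that treatment is unconfounded given covariates. We give a theory that requires neither, and that uses no instrument. The rating follows a nonparametric ordered threshold model. Every covariate may affect the outcome freely, and the outcome may depend on the unobserved part of the score, provided this dependence is stable across covariate values in an additive or a rank sense. We show that the covariate-specific effect at the latent cutoff is point identified exactly when the range of a bounded covariate index reaches a critical length, computed from the cutpoints by a Euclidean algorithm. The critical length is finite with three categories on each side whose gaps have an irrational ratio, and is never finite with two. For ordered probit and logit designs with additive outcomes, we determine the minimax risk up to constants for every design, identified or not. A weighting estimator attains it and comes with finite-sample confidence intervals of optimal order of length. When the index has a smooth density and sufficient range, the rate is $n^{-1/2}$ for almost all cutpoints.

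## 1. Introduction

An RD design recovers a causal effect from a rule that assigns treatment when a score crosses a threshold (Thistlethwaite and Campbell, 1960). Its appeal is that the score may be confounded with the outcome. With a continuous observed score, continuity of the mean potential outcomes identifies the effect at the threshold (Hahn et al., 2001).

Often the analyst sees only an ordered category, such as a credit rating, a letter grade or a risk class. The categories give no distance to the threshold, and units in adjacent categories may differ substantially. Methods for discrete scores presuppose such a distance (Lee and Card, 2008; Dong, 2015; Kolesár and Rothe, 2018; Imbens and Wager, 2019). Under smoothness bounds alone they leave an extrapolation error that does not vanish with the sample size. Suk et al. (2022) map ordinal categories to a chosen scale, and Eckles et al. (2020) exploit measurement noise of known distribution. Li et al. (2021), our starting point, fit an ordered probit model to the categories and weight by the fitted propensity score. They assume local unconfoundedness, which excludes confounding by the unobserved part of the score.

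Allowing this confounding turns the problem into a selection model with no excluded variable. Nonparametric results for selection models rely on an instrument (Das et al., 2003; Heckman and Vytlacil, 2005; Arellano and Bonhomme, 2017). Without one, Honoré and Hu (2020) obtain bounds for a linear outcome equation. Point identification has been obtained by pairing a linear or index restriction on the outcome with a nonlinear propensity score (Escanciano et al., 2016; Pan et al., 2024; Kim and Lee, 2025). Closest to our setting, Kim (2026) studies ordered selection with a linear outcome equation for each category, and shows that the ordering can help identify the coefficients. We leave the effect of the covariates unrestricted.

In this paper we show that the extra categories on each side of the threshold can replace an instrument. Comparing categories at fixed covariates reveals finite differences of the selection bias, and varying the covariates links these differences together. We obtain three results.

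1. A necessary and sufficient condition for identification, for every ordinal scale, with the index, error distribution and cutpoints all unknown (Theorem 1).
2. A weighting estimator that is minimax optimal up to constants at every probit or logit design (Theorem 2).
3. An explicit formula for the risk, which gives the parametric rate for almost all cutpoints (Theorem 3 and Corollary 1).

Several tools are borrowed. Identification by chaining monotone maps is due to Torgovitsky (2015) and D'Haultfœuille and Février (2015), who study a continuous treatment with a discrete instrument; the latter also use dense orbits. Lemma 1 is a continuous version of the periodicity theorem of Fine and Wilf (1965), proved by the reduction of Castelli et al. (1999) and Justin (2000). The weights follow the minimax linear approach of Donoho (1994), Armstrong and Kolesár (2018) and Hirshberg and Wager (2021). Diophantine conditions of the kind we meet also govern boxcar deconvolution (Johnstone and Raimondo, 2004).

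Section 2 describes a motivating application. Section 3 gives the model, the identification theorem and the estimator, and Section 4 the optimality results. Section 5 concludes. Proofs are in Supplements A–C.

## 2. Motivating Application: Eligibility Based on Credit Ratings

Li et al. (2021) evaluate the corporate bond purchases of the European Central Bank, for which a bond needed a rating of at least BBB−. The outcome is the spread at issuance, and the covariates are bond and balance sheet characteristics.

Rating analysts also use information that the covariates miss, such as the quality of management. If investors price this information, eligibility is confounded given the covariates. An instrument is hard to find, because any determinant of the rating is a plausible determinant of the spread.

The scale, however, has several categories on each side of the threshold. Two ineligible bonds with equal covariates, one rated BB and the other BB+, differ in the analysts' private information but not in treatment. Their spreads therefore carry information about the confounding. The question is whether such comparisons determine it completely.

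## 3. Methods

### 3.1 Setup and assumptions

We observe covariates $X$, a category $R\in\{1,\dots,J\}$ and an outcome $Y=Y(Z)$. The treatment is $Z=\mathbf 1(R>t)$ for a known $1\le t<J$.

**Assumption 1 (Ordered thresholds).** There is a latent score $R^*=S+\varepsilon$ with $S=s(X)$ and $\varepsilon$ independent of $X$. For cutpoints $u_1<\dots<u_{J-1}$, we have $R\le j$ exactly when $R^*\le u_j$. The distribution function $F$ of $\varepsilon$ has a continuous positive density $f$. The support of $S$ is an interval $I$ of length $L\in(0,\infty]$.

None of $s$, $F$ and $u$ is assumed known. Write $V_j=u_j-S$. For the outcomes we use either of two assumptions.

**Assumption 2 (Additive confounding).** For $z=0,1$,
$$E[Y(z)\mid X,\varepsilon]=g_z(X)+h_z(\varepsilon),$$
where $h_z$ is continuous and $E|h_z(\varepsilon)|<\infty$.

**Assumption 2′ (Rank confounding).** For $z=0,1$, we have $Y(z)=\varphi_z(X,U_z)$, where $U_z\in(0,1)$ and $\varphi_z(x,\cdot)$ is continuous and strictly increasing. The pair $(U_z,\varepsilon)$ is independent of $X$. The function $K_z(a\mid v)=\Pr(U_z\le a\mid\varepsilon=v)$ is jointly continuous and strictly increasing in $a\in[0,1]$.

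Assumption 2 is the usual separability condition for marginal treatment effects (Brinch et al., 2017), with the instrument removed. The case $h_z=0$ gives unconfoundedness in mean. Assumption 2′ allows a nonseparable outcome, and requires the copula of $Y(z)$ and $R^*$ given $X=x$ not to vary with $x$. Neither assumption restricts how $g_z$ or $\varphi_z$ depends on $x$. As usual in RD, the category affects the outcome only through treatment.

The estimands are the effects we would study if the score were observed:
$$\tau(x)=E[Y(1)-Y(0)\mid X=x,R^*=u_t],$$
$$\tau=E[Y(1)-Y(0)\mid R^*=u_t]=\frac{E[f(V_t)\tau(X)]}{E f(V_t)}.$$
We assume these expectations exist. The parameter $\tau$ is the average effect at the margin of Carneiro et al. (2010). For logistic $F$, the weight $f(V_t)$ equals $e(X)\{1-e(X)\}$, where $e$ is the propensity score. So in that case $\tau$ reduces to the overlap-weighted effect of Li et al. (2018) when there is no confounding.

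### 3.2 Identification

Consider the control side under Assumption 2, and put $\lambda(v)=E[h_0(\varepsilon)\mid\varepsilon\le v]$. Then
$$E[Y\mid X,R\le j]=g_0(X)+\lambda(V_j),\qquad j\le t. \tag{1}$$
Since $(F\lambda)'=fh_0$,
$$E[Y(0)\mid X,R^*=u_t]=E[Y\mid X,R\le t]+\frac{F(V_t)}{f(V_t)}\lambda'(V_t). \tag{2}$$
Differencing (1) over $j$ removes $g_0$. It determines $\lambda$ up to a function that is periodic under the differences of the cutpoints.

Say that a function $\Psi$ on $I$ *has periods* $P$ if $\Psi(s+r)=\Psi(s)$ whenever $r\in P$ and $s,s+r\in I$. For a finite set $P$ of positive numbers, define
$$P_0=P,\qquad q_k=\min P_k,\qquad P_{k+1}=\{q_k\}\cup\{r-q_k:r\in P_k,\ r>q_k\},$$
$$L^*(P)=\sup_{k\ge0}\,(q_0+\dots+q_{k-1}+2q_k),\qquad L^*(\emptyset)=\infty.$$

**Lemma 1.** *Let $0<L<\infty$.*

*(a) If $L\ge L^*(P)$, every continuous function on $I$ with periods $P$ is constant.*

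*(b) If $L<L^*(P)$, there is a finite nonempty set $\mathcal C\subset I$ that is closed under all moves $s\mapsto s\pm r$, $r\in P$, that stay in $I$. Narrow identical bumps centered on $\mathcal C$ then give a smooth nonconstant function with periods $P$.*

Define the critical lengths of the two sides by
$$L_0^*=L^*\{u_k-u_j:j<k\le t\},\qquad L_1^*=L^*\{u_k-u_j:t\le j<k\}.$$

**Theorem 1.** *Let Assumption 1 hold.*

*(a) Suppose $L_0^*$ and $L_1^*$ are finite and at most $L$. Under Assumption 2, the law of $(X,R,Y)$ identifies $E[Y(z)\mid X=x,F(\varepsilon)=q]$ for $z=0,1$, almost every $x$ and every $q\in F(u_t-I)$. Under Assumption 2′ it identifies the corresponding conditional distributions. In both cases $\tau(\cdot)$ and $\tau$ are identified.*

*(b) Suppose $L<\max(L_0^*,L_1^*)$. Then there are two outcome laws, each satisfying both Assumptions 2 and 2′, with the same law of $(X,R,Y)$ and with functions $\tau(\cdot)$ that differ with positive probability.*

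The critical length is infinite when all gaps on a side are multiples of one number. This includes every side with at most two categories. Otherwise it is finite. For a side with three categories, whose cutpoints have gaps $r_1,r_2$ in irrational ratio, it equals $r_1+r_2$. Further categories can only lower it. Thus, for almost all cutpoints, it suffices that the covariates move the index across two rating notches on each side.

Part (a) also identifies effects away from the threshold. When $I=\mathbb R$ it identifies the population average effect. Each side is treated separately in the proof, so the result applies equally to a sample selection model in which $Y$ is seen only when $R\le t$. Three selected categories can then take the place of an exclusion restriction.

### 3.3 A weighting estimator

For estimation we use Assumption 2 and a parametric model for the rating.

**Assumption 3 (Ordered probit or logit design).** $F$ is the standard normal or the logistic distribution function, and $S=X^\top\beta$ with $X\in\mathbb R^d$. For a known $B$:

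- $|X|\le B$ and $|\theta|\le B$, where $\theta=(\beta,u)$;
- the gaps $u_{j+1}-u_j$ and the eigenvalues of $\mathrm{Cov}(X)$ are at least $1/B$;
- $S$ has a density $p\le B$.

We call $\theta$ together with the law of $X$ the *design*. It is unknown. Put $A=B+B^2$ and fix an integer $m\ge1$. Let $\mathcal Y$ be the class of outcome laws satisfying Assumption 2 with
$$Eh_z(\varepsilon)=0,\qquad E[Y(z)^2\mid X]\le M^2,\qquad \|h_z\|_{H^m[-A,A]}\le M.$$
Here $H^m$ is the $L^2$ Sobolev space. The functions $g_z$ need no smoothness. Write $\mathcal H=H^{m+1}(\mathbb R)$.

We have $2n$ independent observations and proceed in three steps.

*First*, use one half of the sample to compute the maximizer $\hat\theta$, over $|\theta|\le B$, of
$$\frac1n\sum_{i}\sum_{j<J}\Big[\mathbf 1(R_i\le j)\log F(u_j-X_i^\top\beta)+\mathbf 1(R_i>j)\log\{1-F(u_j-X_i^\top\beta)\}\Big].$$
From now on $i$ ranges over the other half. Put $\hat V_{ij}=\hat u_j-X_i^\top\hat\beta$ and $\hat Y_{ij}=Y_i\mathbf 1(R_i\le j)/F(\hat V_{ij})$.

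*Second*, choose weights that make the contrasts between categories reproduce the correction term in (2). For $w=(w_{ij})_{j<t}$, define the linear functional
$$b_w(\lambda)=\frac1n\sum_i\Big[\sum_{j<t}w_{ij}\{\lambda(\hat V_{it})-\lambda(\hat V_{ij})\}-F(\hat V_{it})\lambda'(\hat V_{it})\Big].$$
Let $\hat w$ minimize
$$\|b_w\|_{\mathcal H^*}^2+n^{-2}\sum_{i,j}w_{ij}^2,$$
and let $\hat Q_0$ be the minimum. This is a kernel ridge problem that does not involve the outcomes.

*Third*, estimate $\mu_0=E[Y(0)\mid R^*=u_t]$ by
$$\hat\mu_0=\frac{\hat N}{n^{-1}\sum_i f(\hat V_{it})},\qquad \hat N=\frac1n\sum_i\Big[f(\hat V_{it})\hat Y_{it}+\sum_{j<t}\hat w_{ij}(\hat Y_{it}-\hat Y_{ij})\Big].$$

Replacing $R^*$ by $-R^*$ exchanges the two sides and gives $\hat\mu_1$ and $\hat Q_1$. Set
$$\hat\tau=\hat\mu_1-\hat\mu_0,\qquad \hat\sigma^2=n^{-1}+\hat Q_0+\hat Q_1.$$

## 4. Results

### 4.1 Minimax risk at every design

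For $\lambda\in\mathcal H$, define
$$\Lambda(\lambda)=E[F(V_t)\lambda'(V_t)],\qquad d_j\lambda=\lambda(V_t)-\lambda(V_j),$$
$$\|\lambda\|_n^2=\|\lambda\|_{\mathcal H}^2+n\sum_{j<t}E(d_j\lambda)^2.$$
Let $\omega_{n,0}=\sup\{\Lambda(\lambda):\|\lambda\|_n\le1\}$, and define $\omega_{n,1}$ by reflection. Put
$$\rho_n=n^{-1/2}+\omega_{n,0}+\omega_{n,1}.$$

**Theorem 2.** *There are $c,C>0$, depending only on $(B,M,m,d,J)$, such that for every $n$ and every design satisfying Assumptions 1 and 3,*
$$c\rho_n^2\le\inf_{\tilde\tau}\sup_{\mathcal Y}E(\tilde\tau-\tau)^2\le\sup_{\mathcal Y}E(\hat\tau-\tau)^2\le C\rho_n^2 .$$
*The infimum includes estimators that know the design.*

*For $0<\gamma<1/2$, the interval $\hat\tau\pm(C/\gamma)^{1/2}\hat\sigma$ has coverage at least $1-\gamma$ over $\mathcal Y$, and $E\hat\sigma\le C\rho_n$. Every interval with this coverage has worst-case expected length at least $c_\gamma\rho_n$, where $c_\gamma>0$ depends also on $\gamma$.*

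Theorem 2 does not assume identification. The analyst need not decide whether a ratio of gaps is irrational, because the weights and the interval adjust to the design.

### 4.2 The role of the cutpoints

We now evaluate $\omega_{n,0}$; the treated side is symmetric. Fix $\ell<t$ and put $D=u_t-u_\ell$. Define
$$\alpha_j=\frac{u_t-u_j}{D},\qquad \langle k\alpha\rangle=\max_{\ell\le j<t}\operatorname{dist}(k\alpha_j,\mathbb Z),\qquad W_k=E\big[F(V_t)e^{2\pi\mathrm ikV_t/D}\big].$$

**Theorem 3.** *In the setting of Theorem 2, suppose $p$ is absolutely continuous on $\mathbb R$, positive in the interior of $I$, and satisfies $\int_I p'^2/p<\infty$. Suppose $D<L$, and let*
$$\Sigma_n=\sum_{k\ge1}\frac{k^2|W_k|^2}{k^{2m+2}+n\langle k\alpha\rangle^2}.$$
*Then $\omega_{n,0}^2\le C(n^{-1}+\Sigma_n)$. If $\ell=1$, then*
$$n^{-1}+\omega_{n,0}^2\asymp n^{-1}+\Sigma_n .$$
*The constants depend only on $p$, $D$ and $(B,m,J)$.*

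The formula is stable at the resolution of the data. Moving $\alpha$ by $O(n^{-1/2})$ changes each denominator by a bounded factor. For equally spaced cutpoints, $\Sigma_n$ decreases to $\sum|W_k|^2k^{-2m}$, summed over the multiples of $t-\ell$. The error that remains then involves only the high-frequency Fourier coefficients of a function as smooth as $p$.

**Corollary 1.** *Fix $\beta$ and the law of $X$, with $p$ as in Theorem 3.*

*(a) Suppose $u_t-u_1<L$ and $u_{J-1}-u_t<L$, with at least two categories on each side. The minimax mean squared error is $O(1/n)$ if and only if*
$$\sum_{k\ge1}\frac{k^2|W_k|^2}{\langle k\alpha\rangle^2}<\infty \tag{3}$$
*for $\ell=1$, and the same holds on the treated side. Here $0/0=0$.*

*(b) Suppose each side has at least three categories and $p\in H^2(\mathbb R)$. Then $\sup_{\mathcal Y}E(\hat\tau-\tau)^2=O(1/n)$ for Lebesgue-almost every admissible $u$ with $u_t-u_{t-2}<L$ and $u_{t+2}-u_t<L$.*

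*(c) Suppose each side has at least five categories. Then the same conclusion holds without $p\in H^2(\mathbb R)$, for almost every admissible $u$ with $u_t-u_{t-4}<L$ and $u_{t+4}-u_t<L$.*

The constants in Corollary 1 depend on the cutpoints.

### 4.3 Alternative approaches

Setting $\hat w=0$ gives an ordinary propensity score weighting estimator, appropriate under unconfoundedness. By (2), its asymptotic bias for $\mu_0$ is $-\Lambda(\lambda)/Ef(V_t)$. The weights $\hat w$ correct for this term.

Angrist and Rokkanen (2015) assess conditional independence by checking whether the running variable predicts the outcome on each side, given covariates. Under Assumption 2 and $L_0^*\le L$ with $L_0^*$ finite, equation (1) and Lemma 1 show that the check detects every nonzero control-side bias at the population level. When the check fails, Theorem 1 says that the same comparisons identify the bias.

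## 5. Conclusion

An ordinal running variable can identify the RD effect at a latent cutoff with no imposed scale, no unconfoundedness and no instrument. We have given the exact condition for this, the optimal precision in probit and logit designs, and an estimator that attains it.

The results have limits. Assumptions 2 and 2′ are substantive and are not needed when the score is observed. In particular, the parametric rate owes to additivity. A direct effect of the rating label is excluded, which deserves scrutiny in credit markets. Identification is fully nonparametric, but the estimation theory covers only additive outcomes with a known link and bounded covariates. Finally, the confidence intervals are optimal in order but have conservative constants.

## Supplement A: Identification

### Proof of Lemma 1

If $P$ is empty, any single point serves as $\mathcal C$. Otherwise take $I=[0,L]$ and put $L_k=L-q_0-\dots-q_{k-1}$. Write $x\sim_k y$ if $x$ and $y$ are joined by moves $\pm r$, $r\in P_k$, within $[0,L_k]$.

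Suppose $L_k\ge2q_k$. Define $\Pi:[0,L_k]\to[0,L_{k+1}]$ by $\Pi x=x$ if $x\le L_{k+1}$, and $\Pi x=x-q_k$ otherwise. Clearly $x\sim_k\Pi x$. We claim that
$$x\sim_k y\iff \Pi x\sim_{k+1}\Pi y. \tag{A.1}$$

For the forward direction, consider a level-$k$ move from $x$ to $x+r$. Since $x\le L_k-r\le L_{k+1}$, we have $\Pi x=x$. The point $y'=x+r-q_k$ lies in $[0,L_{k+1}]$, and it either equals $x$ or is one level-$(k+1)$ move from $x$. The point $\Pi(x+r)$ is $y'$ or $y'+q_k$, and $q_k\in P_{k+1}$. Hence $\Pi x\sim_{k+1}\Pi(x+r)$.

For the converse, a level-$(k+1)$ move by $q_k$ is also a level-$k$ move. A move from $x$ to $x+r-q_k\le L_{k+1}$ is realized at level $k$ by passing through $x+r\le L_k$. This proves (A.1).

(a) If $L\ge L^*(P)$, then $L_k\ge2q_k$ for all $k$. Hence $\sum_kq_k\le L$ and $q_k\to0$. By (A.1), every $x$ is $\sim_0$-equivalent to a point of $[0,L_k]$, and therefore to a point $x_k\in[0,q_k]$. A continuous $\Psi$ with periods $P$ satisfies $\Psi(x)=\Psi(x_k)\to\Psi(0)$.

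(b) If $L<L^*(P)$, let $k$ be the first index with $L_k<2q_k$. Then $L_k>0$, and the point $L_k/2$ admits no level-$k$ move. Each map $\Pi$ is at most two-to-one, so (A.1) lifts this singleton to a finite $\sim_0$-class $\mathcal C$. The points $s\pm r$ with $s\in\mathcal C$ and $r\in P$ either belong to $\mathcal C$ or lie at positive distance from $I$. Sufficiently narrow bumps on $\mathcal C$ therefore have periods $P$. ∎

*Values of $L^*$.* If all elements of $P$ are multiples of $\delta$, then $q_k\ge\delta$ for all $k$, so $L^*=\infty$.

Let $P=\{r_1,r_2\}$ with irrational ratio. Each $P_k$ has two elements $q_k<q_k'$, and $q_0+\dots+q_k+q'_k=r_1+r_2$. The $k$th term in the supremum is thus $r_1+r_2-(q_k'-q_k)$. Since $q_k\to0$, we have $q'_k-q_k=q_{k+1}$ infinitely often. Hence $L^*=r_1+r_2$.

By Lemma 1, adding periods cannot increase $L^*$. The period $r_1+r_2$ imposes nothing on a shorter interval, so adding it leaves $L^*=r_1+r_2$. This verifies the statements after Theorem 1.

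### Proof of Theorem 1(a)

By reflection it suffices to treat the control side. We drop the subscript $z=0$. Call a continuous function $\psi$ on $\mathbb R$ *invariant* if
$$\psi(u_j-s)=\psi(u_k-s)\qquad\text{for all } s\in I,\ j,k\le t. \tag{A.2}$$
It is enough that (A.2) hold at $s=s(x)$ for almost every $x$, because these values are dense in $I$.

An invariant $\psi$ is constant on $u_t-I$. Indeed, let $\Psi(s)=\psi(u_t-s)$. If $s$ and $s+u_k-u_j$ lie in $I$, then
$$\Psi(s+u_k-u_j)=\psi\big(u_k-(s+u_k-u_j)\big)=\psi(u_j-s)=\Psi(s).$$
Now apply Lemma 1(a) to $I$, or to its long compact subintervals if $I$ is unbounded.

Let a second structure, marked by tildes, satisfy the same assumptions and generate the same observed law.

*The scale.* The map $T=\tilde F^{-1}\circ F$ is a $C^1$ increasing bijection of $\mathbb R$, and $f(v)=\tilde f(Tv)T'(v)$. Equality of $\Pr(R\le j\mid X)$ in the two structures gives
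$$T(u_j-s(x))=\tilde u_j-\tilde s(x)\quad\text{for almost every }x. \tag{A.3}$$
Hence $T(u_j-s)-T(u_k-s)$ is constant on $I$. Differentiating shows that $T'$ is invariant, and so constant on $u_t-I$. It follows that $\tilde f(\tilde u_t-\tilde s(X))$ is a constant multiple of $f(V_t)$. The normalized weights in $\tau$ therefore agree.

*Additive outcomes.* By (1) and (A.3),
$$(\lambda-\tilde\lambda\circ T)(u_j-s(x))=\tilde g(x)-g(x),\qquad j\le t.$$
So $\lambda-\tilde\lambda\circ T$ is invariant, and equals a constant $\kappa$ on $u_t-I$. Also $\tilde g-g=\kappa$ almost everywhere. Multiply $\lambda(v)=\tilde\lambda(Tv)+\kappa$ by $F(v)=\tilde F(Tv)$ and differentiate. This gives $h(v)=\tilde h(Tv)+\kappa$, and thus
$$g(x)+h(v)=\tilde g(x)+\tilde h(Tv),\qquad v\in u_t-I.$$

*Rank confounding.* Let $\bar K_v(a)=\Pr(U\le a\mid\varepsilon\le v)$. This function and its inverse in $a$ are jointly continuous and strictly increasing in $a$. The quantile function of $Y$ given $X=x$ and $R\le j$ is $\varphi(x,\bar K^{-1}_{u_j-s(x)}(\cdot))$. Define
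$$G(v,a)=\tilde{\bar K}{}^{-1}_{Tv}\big(\bar K_v(a)\big).$$
Equating the quantile functions of the two structures gives, for almost every $x$,
$$\varphi(x,a)=\tilde\varphi\big(x,G(u_j-s(x),a)\big)\qquad\text{for all }a\in(0,1),\ j\le t.$$
Since $\tilde\varphi(x,\cdot)$ is injective, $G(\cdot,a)$ is invariant for each $a$. On $u_t-I$ it therefore equals $G(a)$, for a single increasing homeomorphism $G$ of $(0,1)$.

We now have $\varphi(x,a)=\tilde\varphi(x,G(a))$ and $\bar K_v(a)=\tilde{\bar K}_{Tv}(G(a))$. Multiply the second identity by $F(v)=\tilde F(Tv)$ and differentiate in $v$. This gives $K(a\mid v)=\tilde K(G(a)\mid Tv)$. The law of $Y(0)$ given $X=x,\ \varepsilon=v$ is thus the same as its law in the second structure given $X=x,\ \tilde\varepsilon=Tv$.

In both models, $v$ and $Tv$ have the same rank $F(v)$, which proves the claims about conditional means and distributions. By (A.3), the value $v=u_t-s(x)$ corresponds to the cutoff in both structures. So $\tau(\cdot)$ agrees, and hence so does $\tau$. ∎

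### Proof of Theorem 1(b)

Suppose $L<L_0^*$; the other case is symmetric. Take $\mathcal C$ from Lemma 1(b) and let $\mathcal D=\{u_j-s':j\le t,\ s'\in\mathcal C\}$. For a narrow smooth bump $\zeta$ centered at zero, put
$$\psi(v)=\sum_{y\in\mathcal D}\zeta(y-v).$$
For each $j\le t$ we have $(u_j-\mathcal D)\cap I=\mathcal C$. Hence $\psi(u_j-s)=\sum_{s'\in\mathcal C}\zeta(s-s')$ for $s\in I$. So $\psi$ is invariant, compactly supported, and nonconstant on $u_t-I$. Let $h=(F\psi)'/f$, and rescale $\psi$ so that $|\psi|,|h|\le1/2$.

In the first structure, let $Y(0)$ and $Y(1)$ be uniform on $(0,1)$ and independent of $(X,\varepsilon)$. In the second, keep $Y(1)$ and define $Y(0)=\varphi(X,U)$ through
$$K(a\mid v)=a+h(v)a(1-a),\qquad \varphi(x,a)=a+\psi(u_t-s(x))\,a(1-a).$$
Then $\bar K_v(a)=a+\psi(v)a(1-a)$. By invariance, $\varphi(x,\cdot)=\bar K_{u_j-s(x)}$ for every $j\le t$. So $Y(0)$ is uniform given $X$ and $R\le j$, for every $j\le t$, and the two observed laws coincide.

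Direct integration gives
$$E[Y(0)\mid X,\varepsilon]=\tfrac12+\tfrac16\{\psi(V_t)-h(\varepsilon)\}.$$
Thus both Assumptions 2 and 2′ hold. In the second structure $\tau(X)=F(V_t)\psi'(V_t)/\{6f(V_t)\}$, which is nonzero with positive probability. In the first, $\tau(X)=0$. ∎

## Supplement B: Proof of Theorem 2

We treat the control side and write $\omega=\omega_{n,0}$. All true and fitted $V_j$ lie in $[-A,A]$. On this interval $f$, $F$ and $1-F$ are bounded away from zero.

### The first stage

Let $\Delta=(1+B)|\hat\theta-\theta|$, which bounds every $|\hat V_{ij}-V_{ij}|$. We claim that
$$E\Delta^4\le Cn^{-2}. \tag{B.1}$$
The second derivatives of $\log F$ and $\log(1-F)$ are at most $-c$ on $[-A,A]$. The negative Hessian of the criterion therefore dominates $c$ times the matrix of the quadratic form
$$(\beta',u')\mapsto n^{-1}\sum_{i,j}(u'_j-X_i^\top\beta')^2 .$$
The expectation of this form is uniformly positive definite by Assumption 3. By Hoeffding's inequality, the criterion is then uniformly strongly concave outside an event of probability at most $Ce^{-cn}$.

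Under strong concavity, $|\hat\theta-\theta|$ is at most $C$ times the norm of the score at $\theta$. The score is an average of $n$ independent bounded centered vectors, so its fourth moment is $O(n^{-2})$. On the exceptional event, $|\hat\theta-\theta|\le2B$. This proves (B.1).

Let $E_1$ denote expectation given the first half of the sample. Since $p\le B$, every absolutely continuous $k$ satisfies
$$E_1|k(\hat V_t)-k(V_t)|\le\int_{-A}^A|k'(y)|\Pr(|V_t-y|\le\Delta)\,dy\le2B\Delta\int_{-A}^A|k'|. \tag{B.2}$$

### The error given the weights

The moment conditions give $|g_0|\le M$ and $E|h_0(\varepsilon)|\le M$. Since $(F\lambda)'=fh_0$, the restriction of the true $\lambda$ to $[-A,A]$ extends to an element of $\mathcal H$ of norm at most $C$. In particular it is Lipschitz.

Let $\mathcal G$ be generated by the first half and by the covariates of the second half. The weights are $\mathcal G$-measurable. By (1), for $j\le t$,
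$$E[\hat Y_{ij}\mid\mathcal G]=\frac{F(V_{ij})}{F(\hat V_{ij})}\{g_0(X_i)+\lambda(V_{ij})\}=g_0(X_i)+\lambda(\hat V_{ij})+O(\Delta).$$
Put $\bar\Gamma=n^{-1}\sum_if(\hat V_{it})\{g_0(X_i)+h_0(\hat V_{it})\}$. Using $f\lambda+F\lambda'=fh_0$, we get
$$E[\hat N\mid\mathcal G]=\bar\Gamma+b_{\hat w}(\lambda)+O\Big(\Delta+\frac\Delta n\sum_{i,j}|\hat w_{ij}|\Big).$$
The definition of $\hat Q_0$ gives
$$|b_{\hat w}(\lambda)|\le C\hat Q_0^{1/2},\qquad n^{-1}\sum_{i,j}|\hat w_{ij}|\le C(n\hat Q_0)^{1/2},\qquad \mathrm{Var}(\hat N\mid\mathcal G)\le C(n^{-1}+\hat Q_0).$$
Therefore
$$E[(\hat N-\bar\Gamma)^2\mid\mathcal G]\le C(1+n\Delta^2)(n^{-1}+\hat Q_0). \tag{B.3}$$

Given the first half, $\bar\Gamma$ and $n^{-1}\sum_if(\hat V_{it})$ are averages of bounded independent terms. By (B.2), their conditional means are within $C\Delta$ of $\mu_0Ef(V_t)$ and $Ef(V_t)$, respectively. The second average is at least $c$. Together with (B.1), this gives
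$$|\hat\mu_0-\mu_0|\le C|\hat N-\bar\Gamma|+r_n,\qquad Er_n^2\le C/n. \tag{B.4}$$

Combining (B.1), (B.3) and (B.4) on both sides yields $E[(\hat\tau-\tau)^2/\hat\sigma^2]\le C$. Markov's inequality proves the coverage claim.

### The size of the optimized criterion

The norm $\|\cdot\|_n$ is a Hilbert norm on $\mathcal H$. By the Riesz theorem there is $\lambda^*$ with $\|\lambda^*\|_n=\omega$ and
$$\Lambda(\lambda)=(\lambda^*,\lambda)_{\mathcal H}+n\sum_{j<t}E[d_j\lambda^*\,d_j\lambda]\qquad\text{for all }\lambda\in\mathcal H.$$
Put $w_j(X)=n\,d_j\lambda^*$. Then
$$\sum_jEw_j^2\le n\omega^2,\qquad \Big|\sum_jE[w_j\,d_j\lambda]-\Lambda(\lambda)\Big|\le\omega\|\lambda\|_{\mathcal H}. \tag{B.5}$$

Use $w_{ij}=w_j(X_i)$ as a candidate in the minimization. Given the first half, $b_w$ is an average of $n$ independent copies of a random element $\xi$ of the Hilbert space $\mathcal H^*$. Evaluation of $\lambda$ and of $\lambda'$ at a point is uniformly bounded on $\mathcal H$. Hence
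$$E_1\|\xi\|^2\le C(1+n\omega^2).$$
Next replace each $\hat V_j$ by $V_j$ in $E_1\xi(\lambda)$. Use the Lipschitz bound on $\lambda$, then (B.2) with $k=F\lambda'$, and finally (B.5). The result is
$$\|E_1\xi\|\le\omega+C\Delta(1+\sqrt n\,\omega).$$
It follows that
$$E_1\hat Q_0\le\|E_1\xi\|^2+n^{-1}E_1\|\xi\|^2+\omega^2\le C(1+n\Delta^2)(n^{-1}+\omega^2).$$
With (B.1), (B.3) and (B.4), this gives $E\hat\sigma^2\le C\rho_n^2$ and
$$E(\hat\tau-\tau)^2\le C\rho_n^2\,E(1+n\Delta^2)^2\le C\rho_n^2 .$$

### Lower bounds

Fix the design. As a baseline, let both potential outcomes equal $\pm M$ with probability $1/2$, independently of $(X,\varepsilon)$.

Choose $\lambda$ with $\|\lambda\|_n\le1$ and $\Lambda(\lambda)=\omega$. Let $\chi$ be a fixed smooth compactly supported function equal to one on $[-A,A]$. For small $\kappa>0$, put
$$\psi=\kappa\chi\lambda,\qquad h_0=(F\psi)'/f,\qquad g_0(X)=-\psi(V_t).$$
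Then $Eh_0(\varepsilon)=0$, and $\|g_0\|_\infty+\|h_0\|_\infty+\|h_0\|_{H^m}\le C\kappa$. Let $Y(0)\in\{-M,M\}$ have conditional mean $g_0(X)+h_0(\varepsilon)$, and leave $Y(1)$ unchanged. For small $\kappa$ this law belongs to $\mathcal Y$. By (2), its effect differs from the baseline effect by
$$\kappa\,\omega/Ef(V_t)\ge\kappa\omega .$$

For $j\le t$ we have $E[Y\mathbf 1(R\le j)\mid X]=-\kappa F(V_j)\,d_j\lambda$, where $d_t\lambda=0$. Each category has conditional probability at least $c$. The one-observation $\chi^2$ divergence from the baseline is therefore
$$M^{-2}E\big[E(Y\mid X,R)^2\big]\le C\kappa^2\sum_{j<t}E(d_j\lambda)^2\le C\kappa^2/n .$$
The total variation distance between the laws of the full samples is then as small as we wish, for a small constant $\kappa$.

The same construction on the treated side gives separation $\kappa\omega_{n,1}$. Taking $h_0=0$ and $g_0=\kappa n^{-1/2}$ gives separation $\kappa n^{-1/2}$. One of the three alternatives thus has separation at least $\kappa\rho_n/3$, and Le Cam's two-point inequality proves the risk bound.

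For intervals, choose $\kappa$ so that the total variation distance is at most $(1-2\gamma)/2$. Under the baseline, a valid interval then contains both effects with probability at least $(1-2\gamma)/2$. This gives the length bound. ∎

## Supplement C: Proofs of Theorem 3 and Corollary 1

Let $p_V$ be the density of $V_t$, with support $[v_-,v_+]$ of length $L$. Put $W=Fp_V$. This function is absolutely continuous and vanishes at both endpoints. It satisfies $\int W'^2/p_V\le C$, so $W\in H^1(\mathbb R)$. Integration by parts gives $\Lambda(\lambda)=-\int W'\lambda$. Write $\delta_j=u_t-u_j$.

### Upper bound in Theorem 3

Fix $\lambda\in\mathcal H$ and put $e^2=\sum_{j<t}E(d_j\lambda)^2\le\|\lambda\|_n^2/n$. We approximate $\lambda$ by a $D$-periodic function.

Choose $\eta>0$ with $\eta\le D$ and $3\eta\le L-D$. Define
$$\mathcal K=[v_-+\eta,\,v_+-\eta],\qquad \mathcal K^+=[v_-+\eta-D,\,v_+-\eta].$$
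On $\mathcal K$ we have $p_V\ge c$, and $\mathcal K$ has length at least $D+\eta$. By mollifying the indicator of an interval of length $D$, we obtain a smooth $\chi\ge0$, supported in $\mathcal K$, with $\sum_{l\in\mathbb Z}\chi(v+lD)=1$. Set
$$\lambda^\circ(v)=\sum_{l\in\mathbb Z}(\chi\lambda)(v+lD)=\sum_{k\in\mathbb Z}\lambda_ke^{2\pi\mathrm ikv/D}.$$
On one period, $\lambda^\circ$ is a finite sum of translates of $\chi\lambda$. Hence
$$\sum_kk^{2m+2}|\lambda_k|^2\le C\|\lambda\|_{\mathcal H}^2. \tag{C.1}$$

*The nonperiodic part.* Let $\partial(v)=\lambda(v)-\lambda(v-D)$, so that $E\,\partial(V_t)^2\le e^2$. For $y\in\mathcal K^+$, the value $\lambda^\circ(y)$ is a convex combination of values $\lambda(y')$ with $y'\in\mathcal K$ and $y'\equiv y\pmod D$. Each difference $\lambda(y)-\lambda(y')$ telescopes into boundedly many terms $\pm\partial(v)$ with $v\in\mathcal K$ and $v\equiv y\pmod D$. Therefore
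$$\|\lambda-\lambda^\circ\|_{L^2(\mathcal K^+)}\le C\|\partial\|_{L^2(\mathcal K)}\le Ce. \tag{C.2}$$

The only points of $[v_-,v_+]$ outside $\mathcal K^+$ are those with $y>v_+-\eta$. For these, $y-D\in\mathcal K^+$ and
$$(\lambda-\lambda^\circ)(y)=\partial(y)+(\lambda-\lambda^\circ)(y-D).$$
Since $p_V\le B$, it follows that $E(\lambda-\lambda^\circ)^2(V_t)\le Ce^2$. By the Cauchy–Schwarz inequality,
$$|\Lambda(\lambda-\lambda^\circ)|\le\Big(\int W'^2/p_V\Big)^{1/2}Ce\le Cn^{-1/2}\|\lambda\|_n. \tag{C.3}$$

*The periodic part.* For $v\in\mathcal K$ and $\ell\le j<t$, both $v$ and $v-\delta_j$ lie in $\mathcal K^+$. By (C.2) and $p_V\ge c$ on $\mathcal K$,
$$\|\lambda^\circ-\lambda^\circ(\cdot-\delta_j)\|_{L^2(\mathcal K)}\le Ce .$$
The interval $\mathcal K$ contains a full period, and $|1-e^{2\pi\mathrm ix}|\asymp\operatorname{dist}(x,\mathbb Z)$. Parseval's identity thus gives $\sum_k\langle k\alpha\rangle^2|\lambda_k|^2\le Ce^2$. With (C.1),
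$$\sum_k\big(k^{2m+2}+n\langle k\alpha\rangle^2\big)|\lambda_k|^2\le C\|\lambda\|_n^2 .$$
Since
$$\Lambda(\lambda^\circ)=\frac{2\pi\mathrm i}{D}\sum_kk\lambda_kW_k, \tag{C.4}$$
the Cauchy–Schwarz inequality gives $|\Lambda(\lambda^\circ)|\le C\Sigma_n^{1/2}\|\lambda\|_n$. Adding (C.3) proves the upper bound.

### Lower bound in Theorem 3

Let $\ell=1$ and assume $\Sigma_n>0$. Define a real $D$-periodic function $\lambda^\circ$ by $\lambda_0=0$ and
$$\lambda_k=\frac{-\mathrm ik\,\overline{W_k}}{k^{2m+2}+n\langle k\alpha\rangle^2},\qquad k\ne0.$$
Multiply it by a smooth compactly supported function equal to one on $[-A,A]$, and call the product $\lambda$. By (C.4), $\Lambda(\lambda)=4\pi\Sigma_n/D$. Because $p_V\le B$, Parseval's identity gives
$$\|\lambda\|_n^2\le C\sum_k\big(k^{2m+2}+n\langle k\alpha\rangle^2\big)|\lambda_k|^2=2C\Sigma_n .$$
Hence $\omega_{n,0}^2\ge c\Sigma_n$. ∎

### Proof of Corollary 1

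The sequence $n\Sigma_n$ increases to the series in (3). Theorems 2 and 3 therefore give (a). They also show that convergence of (3) on each side, for any choice of $\ell$ with $D<L$, suffices for the rate $1/n$.

Up to a constant and conjugation, the $W_k$ are the Fourier coefficients of the $D$-periodization of $W$. They depend on the cutpoints only through $u_\ell$ and $u_t$. We fix these two and integrate over the cutpoints between them.

For (b), take $\ell=t-2$, so there is one free ratio $\alpha\in(0,1)$. Since $W\in H^2(\mathbb R)$, we have $\sum_kk^4|W_k|^2<\infty$. Hence $\sum_kx_k<\infty$, where $x_k=k|W_k|$. Moreover,
$$\int_0^1\min\Big\{1,\frac{x_k^2}{\langle k\alpha\rangle^2}\Big\}\,d\alpha\le4x_k .$$
The sum of these minima is therefore finite for almost every $\alpha$. For such $\alpha$, only finitely many minima equal one, and $\langle k\alpha\rangle>0$ for all $k$ if $\alpha$ is irrational. So (3) holds almost everywhere.

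For (c), take $\ell=t-4$, so there are three free ratios. The integral $\int_{[0,1]^3}\langle k\alpha\rangle^{-2}d\alpha$ is finite and does not depend on $k$. Also $\sum_kk^2|W_k|^2<\infty$, because $W\in H^1(\mathbb R)$. The series in (3) is thus integrable in $\alpha$, and finite almost everywhere.

Applying the same arguments to the treated side and using Fubini's theorem completes the proof. ∎
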